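\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{thrm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\nb}{\mathrm{nb}}
\newcommand{\mi}{\mathrm{mid}}
\newcommand{\bx}{\mathbf{x}}

\title{The size of the diagonal coinvariant ring of $G(m,p,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The diagonal coinvariant ring of $G(m,p,n)$ has dimension at least
$(g+1)^n$, where $gn/2$ is the number of reflections. Griffeth
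conjectured that this bound is asymptotically exact as $n\to\infty$.
We disprove the conjecture for every $m\ge2$ and every $p$, including
the Weyl groups of types $B$ and $D$, and we list the groups for which
the bound is attained. We also prove an upper bound, and use it to find
the true leading term of the dimension when $n$ is fixed and
$m/p\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}\label{history}
For a complex reflection group $W$ with reflection representation $\h$
of dimension $n$, the diagonal coinvariant ring is
$$D_W=\C[\h\oplus\h^*]/\langle\C[\h\oplus\h^*]^W_+\rangle.$$
Haiman \cite{Ha2} showed that its dimension is $(n+1)^{n-1}$ for the
symmetric group $S_n$. For most other groups only lower bounds are
available. Gordon \cite{Go} found a quotient of dimension $(h+1)^n$ for
a Coxeter group with Coxeter number $h$. Vale \cite{Va} found a quotient
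of dimension $(m(n-1)+d+1)^n$ for $G(m,p,n)$, provided that $d=m/p>1$.
This was extended to further groups in \cite{Gr1,GG} and then improved
as follows.

\begin{thrm}[{\cite{Gr2}}]
Let $W$ be an irreducible complex reflection group of rank $n$ with $N$
reflections, and put $g=2N/n$. Then $\dim D_W\ge(g+1)^n$.
\end{thrm}

For $G(m,p,n)$ with $m\ge2$ one has $g+1=m(n-1)+2d-1$. Put
$$\epsilon(W)=\dim D_W-(g+1)^n.$$
Haiman \cite{Ha1} observed that $\epsilon(W)=1$ in type $B_4$, and Ajila
and Griffeth \cite{AG} proved a lower bound for $\epsilon(W)$ in type
$B_n$ which grows like $n^2/4$. Griffeth conjectured in the introduction
to \cite{Gr2} that $\dim D_{G(m,p,n)}/(g+1)^n\to1$ as $n\to\infty$, for
each fixed $m\ge2$ and $p$.

\subsection{}\label{mainthm}
Let $T=\sum_{k\ge1}k^{k-1}q^k/k!$, so that $T=qe^T$, and let
$\cF(\alpha,\beta)=(e^{-\alpha T}+e^{-\beta T}-1)^{-1}$. Define numbers
$a_{n,p}$ by
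$$\sum_{n\ge0}a_{n,p}\frac{q^n}{n!}=\cF(1,1)
-\sum_{i=1}^{p-1}\cF\Big(\frac ip,1-\frac ip\Big)
+\sum_{i=1}^{p-2}\cF\Big(\frac ip,1-\frac{i+1}p\Big).$$
Our main result is the following.

\begin{thrm}
Let $W=G(m,p,n)$ with $m,n\ge2$, and let $d=m/p$.
\begin{enumerate}
\item We have
$$\epsilon(W)\ge\begin{cases}
\binom n5\,(m(n-4))^{n-5}&\text{if $p=1$ and $n\ge5$,}\\[2pt]
n(n-1)\,d(m-d)\,(m(n-1))^{n-2}&\text{if $1<p<m$,}\\[2pt]
1680\binom n8\,(m(n-7))^{n-8}&\text{if $p=m$ and $n\ge8$.}
\end{cases}$$
Hence $\liminf_{n\to\infty}\dim D_W/(g+1)^n>1$ for every $m$ and $p$.
\item $\dim D_W=\big(a_{n,p}+O(1/d)\big)m^n$, where the implied constant
depends only on $n$.
\item $\dim D_W\le a_{n,1}m^n$. If $p=1$ and $m>n$, then also
$\dim D_W\ge a_{n,1}(m-n)^n$.
\item $\epsilon(W)=0$ if and only if $W$ is one of $G(m,m,2)$,
$G(2,2,3)$, $G(2,1,2)$, $G(2,1,3)$, $G(3,1,2)$.
\end{enumerate}
\end{thrm}

The last assertion of (1) follows from the displayed bounds, since each
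of them, like $(g+1)^n$, is asymptotic to a positive multiple of
$(mn)^n$. Thus Griffeth's conjecture fails in every case. In particular,
in type $B_n$ the error term is at least a constant multiple of
$(2n+1)^n$ for $n\ge5$.

\subsection{}
For $n=1,2,3,4$ the numbers $a_{n,1}$ are $2,10,80,878$, whereas Theorem
\ref{history} gives the leading coefficients $(n+1)^n=2,9,64,625$. The
only zero of smallest modulus of
$1/\cF(1,1)=1-2\sum_{k\ge1}(k-1)^{k-1}q^k/k!$ is the simple zero
$q=\frac12\log2<1/e$. Therefore
$$\big(a_{n,1}/(n+1)^n\big)^{1/n}\longrightarrow 2/(e\log2)=1.0614\ldots.$$
So when $p=1$ and $m\ge18n$, the bound $(g+1)^n$ is too small by a factor
which is exponential in $n$. For fixed $m,p$ and large $n$, Theorem
\ref{mainthm} places $\dim D_W/(g+1)^n$ between a constant greater than
$1$ and $1.062^n$. We do not know whether this ratio is bounded, and we
do not obtain an exact formula for $\dim D_W$.

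\subsection{}
The upper bounds come from a filtration by torus weights. It is modelled
on the descent order filtration of Carlsson and Oblomkov \cite{CO}, who
related its subquotients in type $A$ to Hessenberg varieties. We bound
the subquotients by writing down relations. Their leading coefficients
are variants of the polynomials of \cite{AHHM}, and they define
Solomon--Terao algebras \cite{AMMN} of the kind studied in \cite{ACKMR}.

The lower bounds start from Gordon's idea, also used in
\cite{Va,Gr2,AG}, of taking the associated graded of a module for a
rational Cherednik algebra. Our modules are given in seminormal form for
the Dunkl--Opdam subalgebra, in the manner of \cite{DO,Gr1,We}. However,
we work at $t=0$, we use the algebra of $G(m,1,n)$ for every $p$, and we
do not ask the modules to be simple. For $p=1$ and $p=m$ there is a
further step, which turns one extra class in rank $4$ into many
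independent classes in rank $n$.

\subsection{}
Section \ref{group} fixes notation and Section \ref{solomon} collects
what we need about Solomon--Terao algebras. The filtration is studied in
Section \ref{filtration} and the modules are built in Section
\ref{modules}. Both give bounds in terms of volumes. These are compared
in Section \ref{volumes}, which proves parts (2) and (3) of Theorem
\ref{mainthm} and the case $1<p<m$ of part (1). In Section
\ref{quotients} we study two quotient rings of dimension $(g+1)^n$, and
in Section \ref{extreme} we use them to finish part (1). Part (4) is
proved in the appendix.

\section{The group $G(m,p,n)$}\label{group}

\subsection{}
Throughout, $m\ge2$, $p$ divides $m$, $d=m/p$ and $[n]=\{1,\dots,n\}$.
The group $W=G(m,p,n)$ is generated by $S_n$ and the diagonal matrices
whose entries are $m$th roots of unity and whose determinant is a $d$th
root of unity. We write $W_1=G(m,1,n)$ and
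$$A=\C[\h\oplus\h^*]=\C[x_1,\dots,x_n,y_1,\dots,y_n],\qquad z_u=x_uy_u.$$
For $B\subset[n]$ let $x_B=\prod_{u\in B}x_u$, and define $y_B$ and $z_B$
likewise. For $S\subset[n]$ let
$\phi_S(\zeta)=\prod_{u\in S}(\zeta-z_u)$.

The monomial $\prod x_u^{a_u}y_u^{b_u}$ has \emph{factors}
$x_u^{a_u}y_u^{b_u}$ and \emph{weight} $(a_u-b_u)_u\in\Z^n$. Its
\emph{colour} is its weight modulo $m$. The ring $A^W$ is spanned by the
$S_n$--orbit sums of the monomials with weight in
$$\LL=m\Z^n+\Z(d,\dots,d).$$
Let $I_W=\langle A^W_+\rangle$ and $I=I_{W_1}$. Then $D_W=A/I_W$ and
$I\subset I_W$.

\subsection{Alcoves}\label{alcoves}
Fix $\frac12>\delta_1>\dots>\delta_n>-\frac12$ with
$1,\delta_1,\dots,\delta_n$ linearly independent over $\mathbb Q$. Given
$\lambda\in\Z^n$, we call $\lambda_u$ the \emph{level} of $u$ and
$t_u=\lambda_u+\delta_u$ its \emph{height}. For $w\in S_n$, let
$t^w\in\R^n$ be the sequence with $t_u$ in position $w(u)$.

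The hyperplanes $\tau_c\in\frac12+\Z$ and $\tau_c-\tau_{c'}\in\Z$ cut
$\R^n$ into simplices of volume $1/n!$, called \emph{alcoves}. Each
alcove contains $t^w$ for exactly one pair $(\lambda,w)$, and we identify
it with that pair.

A \emph{break} of $\tau\in\R^n$ is an index $c<n$ with
$\tau_c-\tau_{c+1}>m$. For $s>0$ put
\begin{align*}
\Sigma_s&=\{\tau\mid\tau_1>-s,\ \tau_n<s,\text{ and $\tau$ has no break}\},\\
\Omega_s&=\{\tau\mid\tau_1>-s,\ \tau_n<s,\text{ and $\tau_c<s$,
$\tau_{c+1}>-s$ at every break $c$}\}.
\end{align*}
The set $\Sigma_s$ is a simplex with $n!\,\vol\,\Sigma_s=(m(n-1)+2s)^n$.
In particular, $\Sigma_{d-1/2}$ contains $(g+1)^n$ alcoves.

\section{Solomon--Terao algebras}\label{solomon}

\subsection{}\label{saito}
Let $\Gamma$ be a graph on $\{0\}\cup[n]$, and set $z_0=0$. A
\emph{$\Gamma$--tuple} is an element $\theta\in\C[z]^n$ such that, with
$\theta_0=0$, the form $z_u-z_{u'}$ divides $\theta_u-\theta_{u'}$ for
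every edge $uu'$. Let $\fa(\Gamma)\subset\C[z]$ be the ideal formed by
the sums $\sum_u\theta_u$, and let $\ST(\Gamma)=\C[z]/\fa(\Gamma)$.

The graph is \emph{chordal} if it can be reduced to one vertex by
repeatedly deleting a vertex whose neighbours form a clique. Let
$e_1,\dots,e_n$ be the degrees of the vertices when they are deleted. We
use two standard facts. First, the $\Gamma$--tuples of a chordal graph
form a free $\C[z]$--module with a homogeneous basis of degrees
$e_1,\dots,e_n$ (Stanley; see \cite[Section 3]{ER}). Second, $n$
homogeneous $\Gamma$--tuples form a basis if and only if their
determinant is nonzero and their degrees add up to the number of edges.
The determinant is then a scalar multiple of the product of the edge
forms $z_u-z_{u'}$ (Saito's criterion; see \cite[Section 4.2]{OT}).

\subsection{}\label{st}
The next lemma is a case of results in \cite{AMMN,ACKMR}.

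\begin{lem}
Let $\Gamma'\subset\Gamma$ be chordal graphs on $\{0\}\cup[n]$.
\begin{enumerate}
\item $\dim\ST(\Gamma)=e_1\cdots e_n$.
\item Multiplication by the product $\pi$ of the forms of the edges in
$\Gamma\setminus\Gamma'$ gives an injection $\ST(\Gamma')\to\ST(\Gamma)$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\Gamma$ is disconnected, then some $e_i$ is zero. Also
$\ST(\Gamma)=0$, because the indicator of a component avoiding $0$ is a
tuple. If $\Gamma$ is connected, then $\fa(\Gamma)$ has $n$ generators of
positive degrees $e_i$. It contains all power sums, since $(z_u^k)_u$ is
a tuple for $k\ge1$. So the generators form a regular sequence, and (1)
follows.

The map in (2) is well defined because $\pi$ times a $\Gamma'$--tuple is
a $\Gamma$--tuple. We may assume that $\Gamma'$ is connected. The matrix
expressing a basis for $\Gamma$ in terms of a basis for $\Gamma'$ has
determinant $\pi$, up to a nonzero scalar. The same matrix relates the
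two regular sequences, so $\fa(\Gamma):\pi=\fa(\Gamma')$ by
\cite[Corollary 2.3.10]{BH}.
\end{proof}

\subsection{}\label{count}
Let $\lambda\in\Z^n$. Put $\mi(\lambda)=\{u\mid|\lambda_u|<m\}$, and for
$i\in[n]$ put
$$B(i)=\{u\mid t_u\ge t_i\},\qquad S(i)=\{u\mid t_i-m<t_u<t_i\}.$$
Let $\Delta_\lambda$ be the graph on $[n]$ which joins $u$ and $u'$ when
$|t_u-t_{u'}|<m$. For $U\subset[n]$, let $\Delta_\lambda(U)$ be obtained
by adding a vertex $0$ joined to $U$. Let
$\Gamma_\lambda=\Delta_\lambda(\mi(\lambda))$, and let $\Gamma^+_\lambda$
be obtained from $\Gamma_\lambda$ by making $\mi(\lambda)$ a clique.

\begin{lem}
The graphs $\Gamma^+_\lambda$ and $\Gamma_\lambda$ are chordal, and
$$\dim\ST(\Gamma^+_\lambda)=\#\{w\mid t^w\in\Omega_{m-1/2}\},\qquad
\dim\ST(\Gamma_\lambda)=\#\{w\mid t^w\in\Sigma_{m-1/2}\}.$$
\end{lem}
\begin{proof}
We use induction on $n$ and Lemma \ref{st}(1). Call a sequence $t^w$
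allowed if it lies in the set in question. Let $i$ be the highest vertex.

If $\lambda_i\ge m$, then in either graph the neighbours of $i$ form the
clique $S(i)$. In an allowed sequence, $t_i$ must stand immediately
before some $t_u$ with $u\in S(i)$. Removing $t_i$ leaves an allowed
sequence, and $t_i$ may be inserted into any shorter allowed sequence
before any such $t_u$. So deleting $i$ removes a factor $|S(i)|$ from
both sides. The same argument, reflected, applies to the lowest vertex if
its level is at most $-m$.

In the case of $\Gamma_\lambda$, suppose that $1\le\lambda_i<m$. Then the
neighbours of $i$ form the clique $S(i)\cup\{0\}$, and $t_i$ may also
stand last. So the factor is $|S(i)|+1$ on both sides.

When none of these steps applies, the graph is complete and all $n!$
sequences are allowed.
\end{proof}

\section{A filtration of the diagonal coinvariants}\label{filtration}

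\subsection{}\label{order}
The monomials of weight $\lambda$ span $A_\lambda=\C[z]\bx^\lambda$, where
$\bx^\lambda=\prod_{\lambda_u>0}x_u^{\lambda_u}
\prod_{\lambda_u<0}y_u^{-\lambda_u}$. Order $\Z^n$ by the value of
$\sum_ut_u^2$. This is a total order in which each element has finitely
many predecessors. For an ideal $J\subset A$, let
$$J_\lambda=\Big\{f\in\C[z]\ \Big|\
f\bx^\lambda\in J+\sum_{\lambda'<\lambda}A_{\lambda'}\Big\}.$$
This is an ideal of $\C[z]$, and
$\dim A/J=\sum_\lambda\dim\C[z]/J_\lambda$.

\subsection{}\label{relations}
For $1\le j\le m$, $S\subset[n]$, $k\ge1$ and $b\ge0$, define
$$r(j,S,k,b)=\sum_{\substack{B\sqcup B'=[n]\setminus S\\|B|=k}}
x_B^j\,y_{B'}^{m-j}\sum_{u\in B}z_u^b\,\phi_S(z_u).$$

\begin{lem}
\begin{enumerate}
\item $r(m,S,k,b)\in I$.
\item Let $\lambda_i\ge1$ and $j=\min(\lambda_i,m)$. If an ideal $J$
contains $r(j,S(i),|B(i)|,b)$, then $J_\lambda$ contains
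$\sum_{u\in B(i)}z_u^b\phi_{S(i)}(z_u)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mathsf e_l$ be the $l$th elementary symmetric function of the
$x_u^m$ with $u\notin S$. For $u\notin S$, the sum of the $x_B^m$ over the
$k$--subsets $B\subset[n]\setminus S$ containing $u$ is
$\sum_{a=1}^k(-1)^{a-1}x_u^{ma}\mathsf e_{k-a}$. Since $\phi_S(z_u)=0$
for $u\in S$, we get
$$r(m,S,k,b)=\sum_{a=1}^k(-1)^{a-1}\mathsf e_{k-a}
\sum_{u=1}^nx_u^{ma}z_u^b\phi_S(z_u).$$
On expanding $\phi_S$, the inner sum becomes a $\C[z]$--linear
combination of the invariants $\sum_ux_u^{ma}z_u^l$. This proves (1).

For (2), let $B'(i)=\{u\mid t_u<t_i-m\}$. The monomial
$x_{B(i)}^jy_{B'(i)}^{m-j}$ divides $\bx^\lambda$; multiply the relation
by the quotient. The term $B=B(i)$ becomes $\bx^\lambda$ times the stated
polynomial. The weight of any other term is obtained from $\lambda$ by
subtracting $m$ at $u$ and adding $m$ at $u'$, for some disjoint pairs
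$(u,u')\in B(i)\times B'(i)$. Each pair changes the sum of the squared
heights by $2m(m-t_u+t_{u'})<0$.
\end{proof}

\subsection{}\label{upper}
\begin{prop}
For every $\lambda$ we have $I_\lambda\supset\fa(\Gamma^+_\lambda)$. If
an ideal $J\supset I$ contains all the $r(j,S,k,1)$ with $1\le j<m$, then
$J_\lambda\supset\fa(\Gamma_\lambda)$.
\end{prop}
\begin{proof}
We give one tuple for each vertex $i$ deleted in the proof of Lemma
\ref{count}. If $\lambda_i\ge m$, take $\theta_u=\phi_{S(i)}(z_u)$ for
$u\in B(i)$ and $\theta_u=0$ otherwise. This is a tuple for both graphs,
since every edge leaving $B(i)$ ends in $S(i)$. If $\lambda_i\le-m$, take
the same tuple formed with $-t$ in place of $t$. For $\Gamma_\lambda$ and
$1\le\lambda_i<m$, take $\theta_u=z_u\phi_{S(i)}(z_u)$ for $u\in B(i)$
and $\theta_u=0$ otherwise. Finally, if the complete graph which remains
has $l$ nonzero vertices, add the tuples $(z_u^k)_u$ for $1\le k\le l$.

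The degrees of these $n$ tuples add up to the number of edges. Their
matrix is block triangular, with two triangular blocks and a Vandermonde
block, and its determinant is nonzero. So they form a basis by Section
\ref{saito}. The sum of the entries of each lies in $I_\lambda$,
respectively $J_\lambda$. This is clear for the power sums, and otherwise
follows from Lemma \ref{relations} and its mirror image under
$x\leftrightarrow y$, $t\leftrightarrow-t$.
\end{proof}

\subsection{}\label{uppervol}
Let $\Omega^p_s$ be the set of $\tau\in\Omega_s$ such that, for every
$j\in\{d,2d,\dots,m-d\}$, some coordinate of $\tau$ lies in the interval
$(j-s,\,j-m+s)$. Thus $\Omega^1_s=\Omega_s$.

\begin{cor}
We have $\dim D_W\le n!\,\vol\,\Omega_{m-1/2}$ and
$\dim D_W\le n!\,\vol\,\Omega^p_{m+1/2}$.
\end{cor}
\begin{proof}
The first bound follows from Proposition \ref{upper} and Lemma
\ref{count}. Suppose that no $\lambda_u$ lies in $[j-m,j]$ for some
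$j\in\{d,\dots,m-d\}$, and let $k$ be the number of positive $\lambda_u$.
The polynomial $\sum_{|B|=k}x_B^jy_{[n]\setminus B}^{m-j}$ is
$W$--invariant, and the proof of Lemma \ref{relations}(2) shows that
$1\in(I_W)_\lambda$. Omitting these $\lambda$ leaves only alcoves
contained in $\Omega^p_{m+1/2}$.
\end{proof}

\section{Modules for the rational Cherednik algebra}\label{modules}

\subsection{}\label{operators}
The operators below give representations of a rational Cherednik algebra
of $W_1$ at $t=0$. We check directly the few relations that we use.

Fix a function $\nu:\Z/m\Z\to[n]$, a primitive $m$th root of unity $\xi$
and an indeterminate $\eta$. Consider the $\C(\eta)$--vector space with
basis $e(\lambda,w)$ indexed by the alcoves. Let $z_i$, $g_i$, $Q_i$ be
the diagonal operators with eigenvalues
$$(1+\eta)w(i),\qquad\xi^{\lambda_i},\qquad(1+\eta)w(i)-\nu(\lambda_i).$$
Let $\Pi_i$ be the projection onto the basis vectors with
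$\lambda_i\equiv\lambda_{i+1}\pmod m$. Let $\sigma_i$ exchange the $i$th
and $(i+1)$st entries of both $\lambda$ and $w$. Define
$$s_i=\sigma_i+\frac{\Pi_i}{z_{i+1}-z_i}(1-\sigma_i),$$
$$\omega\,e(\lambda,w)=e\big((\lambda_2,\dots,\lambda_n,\lambda_1+1),
(w(2),\dots,w(n),w(1))\big),\qquad\omega'=Q_1\omega^{-1},$$
$$x_u=s_u\cdots s_{n-1}\,\omega\,s_1\cdots s_{u-1},\qquad
y_u=s_{u-1}\cdots s_1\,\omega'\,s_{n-1}\cdots s_u.$$

\begin{lem}
The $s_i$ and $g_i$ define an action of $W_1$. The $x_u$ commute with
each other, and so do the $y_u$. Conjugation by $S_n$ permutes each
family, while $g_i$ scales $x_i$ by $\xi$, scales $y_i$ by $\xi^{-1}$ and
fixes the others. Moreover, $[y_u,x_{u'}]$ and $z_u-x_uy_u$ lie in the
image of $\C W_1$.
\end{lem}
\begin{proof}
Among the relations of $W_1$, only the braid relation needs comment. If
the three levels involved are congruent, it is the usual identity for the
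polynomial representation of the degenerate affine Hecke algebra. If
exactly two are congruent, each side is the same reordering composed with
one copy of the operator $s$ for that pair. If no two are congruent, it
is the braid relation for the $\sigma_i$.

We have $s_i\omega=\omega s_{i+1}$ for $i\le n-2$, and
$s_{n-1}\omega^2=\omega^2s_1$. Together with the relations of $S_n$,
these present $\Z^n\rtimes S_n$, in which the $x_u$ are the standard
translations. Since $Q_1$ commutes with $s_i$ for $i\ge2$ and $Q_1Q_2$
commutes with $s_1$, the operator $\omega Q_1^{-1}$ satisfies the same
relations. Its translations are the $y_u^{-1}$. The statement about $g_i$
holds because $x_u$ and $y_u$ change $\lambda$ modulo $m$ by $\pm1$ in
the $u$th place only.

Next, $z_{i+1}s_i=s_iz_i+\Pi_i$, $z_i\omega=\omega z_{i+1}$ and
$z_n\omega=\omega z_1$. The operators $\Pi_i$ and $Q_1-z_1$ are
polynomials in the $g_u$ over $\C$. As $y_1=Q_1x_1^{-1}$, both $y_1x_1$
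and $x_1y_1=x_1Q_1x_1^{-1}$ lie in $z_1+\C W_1$. Also
$$[y_1,x_2]=[z_1,x_2]x_1^{-1}=s_1x_1\Pi_1x_1^{-1}\in\C W_1.$$
Conjugating by $S_n$ gives the remaining cases.
\end{proof}

\subsection{Specialisation}\label{special}
Call the hyperplanes $\tau_c-\tau_{c+1}\in m\Z$ and
$\tau_{\nu(j)}=j+\frac12$, for $j\in\Z$, \emph{active}. Let $o$ be the
alcove $(0,\mathrm{id})$.

The operators $s_1,\dots,s_{n-1},\omega,\omega'$ correspond to the $n+1$
facets of an alcove. Each sends a basis vector to a multiple of the basis
vector across that facet, plus, for $s_i$, a multiple of itself. When
$\lambda_i\equiv\lambda_{i+1}$, the formula is
$$s_ie=be+(1+b)\sigma_ie,\qquad b=\frac1{(1+\eta)(w(i+1)-w(i))}.$$
All coefficients are regular at $\eta=0$. A crossing coefficient vanishes
there in only two cases, and then to first order. One is the crossing of
an active hyperplane $\tau_c-\tau_{c+1}\in m\Z$ with $\tau_c-\tau_{c+1}$
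increasing. The other is the crossing of $\tau_{\nu(j)}=j+\frac12$ with
$\tau_{\nu(j)}$ decreasing.

Put $f(\lambda,w)=\eta^ke(\lambda,w)$, where $k$ is the number of active
hyperplanes which a segment from $o$ to $(\lambda,w)$ crosses in the
vanishing direction. In this basis the coefficients are still regular,
and we set $\eta=0$. We obtain a complex vector space $M$ with basis
$f(\lambda,w)$ on which Lemma \ref{operators} holds. In $M$, a crossing
coefficient is zero exactly when an active hyperplane is crossed towards
$o$.

\subsection{}\label{fixed}
Call a set $\cX$ of alcoves \emph{closed} if, whenever $\mathsf a\in\cX$
and every active hyperplane separating $o$ from $\mathsf a'$ also
separates $o$ from $\mathsf a$, we have $\mathsf a'\in\cX$. The basis
vectors outside a closed set span a submodule of $M$. Let $L=L(\cX)$ be
the quotient. For $\mu\in\Z^n$, let $L_\mu$ be the span of the alcoves in
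the unit cube centred at $\mu$. It is $W_1$--stable, and its basis
vectors are distinguished by $w$.

\begin{lem}
Let $v\in L_\mu$ be a nonzero vector fixed by $s_1,\dots,s_{a-1}$, which
involves only alcoves with $\lambda_1\equiv\dots\equiv\lambda_a\pmod m$.
Then $v$ involves an alcove with $w(1)<\dots<w(a)$.
\end{lem}
\begin{proof}
Choose $(\lambda,w)$ occurring in $v$ with $w$ of least length. Suppose
that $w(i)>w(i+1)$ for some $i<a$. Then the neighbour across $\sigma_i$
does not occur in $v$. So $s_i$ multiplies the coefficient of
$f(\lambda,w)$ by $b<0$, a contradiction.
\end{proof}

\subsection{}\label{grL}
\begin{prop}
Suppose that $\cX$ is closed, contains $o$, and contains no $o+\mu$ with
$0\ne\mu\in\LL$. Then $L(\cX)$ is generated by a $W_1$--fixed vector
$v_0$. For the filtration by degree in the $x_u$ and $y_u$, we have
$\gr L(\cX)\cong A/J$, where $J$ is a $W_1$--stable ideal containing
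$I_W$.
\end{prop}
\begin{proof}
The basis vectors of $L_0$ other than $f(o)$ span a $W_1$--submodule with
trivial quotient. So $L_0$ contains a fixed vector $v_0$ which involves
$f(o)$. The algebra generated by $W_1$ and the $x_u,y_u$ contains
$\omega$, $\omega'$ and the $z_u$. The $z_u$ separate the basis of $L_0$,
so $v_0$ generates $f(o)$. Every alcove is reached from $o$ by crossing
hyperplanes away from $o$, so $v_0$ generates $L$.

By Lemma \ref{operators}, $\gr L=A/J$ for a homogeneous $W_1$--stable
ideal $J$. The diagonal subgroup of $W$ has no invariants in $L_\mu$
unless $\mu\in\LL$. In that case a nonzero $S_n$--fixed vector involves
$o+\mu$, by Lemma \ref{fixed}. Hence $L^W=\C v_0$, and $A^W_+\subset J$.
\end{proof}

\subsection{}\label{lower}
Say that $\mu\in\LL\setminus\{0\}$ \emph{hides} a point $\tau$ of an
alcove if every active hyperplane separating $o$ from $o+\mu$ separates
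$o$ from $\tau$. This implies the following.
\begin{itemize}
\item[(H1)] If $\mu_c>\mu_{c+1}$, then $c$ is a break of $\tau$.
\item[(H2)] If $\nu(j)=c$ and $j+\frac12$ lies between $0$ and $\mu_c$,
then it lies between $0$ and $\tau_c$.
\end{itemize}
The alcoves which are not hidden by any $\mu$ form a closed set. If this
set is nonempty, Proposition \ref{grL} applies to it, and we obtain:

\begin{cor}
For any $\nu$, the dimension of $D_W$ is at least $n!$ times the volume
of the set of points which are not hidden.
\end{cor}

\section{Volumes}\label{volumes}

\subsection{}\label{volume}
\begin{lem}
$n!\,\vol\,\Omega^p_m=a_{n,p}m^n$.
\end{lem}
\begin{proof}
Divide all coordinates by $m$, and ignore sets of measure zero. For
$0<\alpha,\beta\le1$, let $Z(\alpha,\beta)$ be the set of points of
$\frac1m\Omega_m$ with no coordinate in $(\beta-1,1-\alpha)$. Cut a
sequence into maximal runs of positive and of negative terms. It lies in
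$\frac1m\Omega_m$ exactly when there is no drop greater than $1$ inside a
run, each positive run ends below $1$, and each negative run begins above
$-1$.

Let $V_k(\alpha)$ be the volume of the set of positive sequences of
length $k$ which end below $\alpha$ and have no drop greater than $1$.
Then $V_0=1$ and
$$V_k(\alpha)=\int_0^\alpha V_{k-1}(s+1)\,ds
=\frac{\alpha(\alpha+k)^{k-1}}{k!}.$$
So $\sum_kV_k(\alpha)q^k=e^{\alpha T}$ by Lagrange inversion. After
translation or reflection, the positive and negative runs permitted in
$Z(\alpha,\beta)$ have volumes $V_k(\alpha)$ and $V_k(\beta)$. Since runs
alternate in sign, the volumes of the sets $Z(\alpha,\beta)$ have
generating function
$$\frac{e^{\alpha T}e^{\beta T}}{1-(e^{\alpha T}-1)(e^{\beta T}-1)}
=\cF(\alpha,\beta).$$

Now $\frac1m\Omega^p_m$ is the complement in $Z(1,1)$ of the union of the
sets $Z_i=Z(1-\frac ip,\frac ip)$ for $1\le i<p$. The indices $i$ for
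which a given point lies in $Z_i$ are consecutive. So the union has
volume $\sum\vol\,Z_i-\sum\vol(Z_i\cap Z_{i+1})$. Finally,
$Z_i\cap Z_{i+1}=Z(1-\frac{i+1}p,\frac ip)$.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm} (2) and (3)}
The upper bound in (3) follows from Corollary \ref{uppervol} and Lemma
\ref{volume}. Since $0\le a_{n,p}\le a_{n,1}$, it gives (2) when $d<n$.

Suppose that $d\ge n$, and take $\nu(j)\equiv j\pmod n$ for $0\le j<m$.
Each value of $\nu$ occurs among the $n$ half-integers $j+\frac12$ on
either side of a multiple of $d$. So if $\mu$ hides $\tau$, then (H2)
gives $\tau_c>\mu_c-n$ when $\mu_c>0$, and $\tau_c<\mu_c+n$ when
$\mu_c<0$.

We claim that no $\tau\in\Omega^p_{m-n}$ is hidden (if $m=n$, we take
this set to be empty). Suppose that $\mu$ hides $\tau$. If
$\max\mu\ge m$, let $c$ be the last index where the maximum occurs. By
(H1), either $c=n$ or $c$ is a break, and yet $\tau_c>m-n$. This is
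impossible, and $\min\mu\le-m$ is excluded in the same way. So
$\mu\in\{j,j-m\}^n$ for some $j\in\{d,\dots,m-d\}$. Then no coordinate of
$\tau$ lies in $(j-m+n,j-n)$, which is again impossible. Hence
$$n!\,\vol\,\Omega^p_{m-n}\le\dim D_W\le n!\,\vol\,\Omega^p_{m+1/2}.$$

The set $\Omega^p_m$ lies between these two sets. A point of their
difference lies in $[-(n+1)m,(n+1)m]^n$ and has a coordinate within
distance $n$ of $d\Z$. So the difference has volume $O(m^n/d)$, which
proves (2). Finally, $\Omega_{m-n}\supset\frac{m-n}m\Omega_m$ for $m>n$,
which gives the lower bound in (3). \qed

\subsection{Proof of Theorem \ref{mainthm} (1) for $1<p<m$}
As $d\ge2$, we may choose $\nu$ with $\nu(j)=1$ when $d\mid j$ and
$\nu(j)=n$ when $d\mid j+1$. Let $\tau$ have no break and satisfy
$\tau_1>-d+\frac12$, and suppose that $\mu$ hides $\tau$. By (H1) and
(H2), we have $0\le\mu_1\le\dots\le\mu_n$. So $\mu_n\ge d$ and
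$\tau_n>d-\frac12$. If also $\tau_1<\frac12$, then $\mu_1=0$, so that
$\mu_n\ge m$ and $\tau_n>m-\frac12$.

Thus no point of $\Sigma_{d-1/2}$ is hidden, and neither is any point
without breaks for which
$$-d+\tfrac12<\tau_1<\tfrac12,\qquad d-\tfrac12<\tau_n<m-\tfrac12.$$
For such $\tau_1$ and $\tau_n$, the remaining coordinates range over a
simplex of volume $(\tau_n-\tau_1+m(n-1))^{n-2}/(n-2)!$. So the second
set has volume at least $d(m-d)(m(n-1))^{n-2}/(n-2)!$. Now apply
Corollary \ref{lower}. \qed

\section{Two quotient rings of the diagonal coinvariants}\label{quotients}

\subsection{}
Choose $\nu$ with $\nu(0)=1$ and $\nu(-1)=n$. The facets of
$\Sigma_{m-1/2}$ are then active, so its alcoves form a closed set. It
satisfies the hypotheses of Proposition \ref{grL} for $p=1$. We obtain an
ideal $K\supset I$, and we put $R_n=A/K$. Similarly, the choice
$\nu(0)=n$, $\nu(-1)=1$ and the simplex $\Sigma_{1/2}$ give an ideal
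$K^-\supset I_{G(m,m,n)}$. By Section \ref{alcoves},
\begin{equation}\label{eps}
\epsilon(G(m,1,n))=\dim K/I,\qquad
\epsilon(G(m,m,n))=\dim K^-/I_{G(m,m,n)}.
\end{equation}

\subsection{}\label{vanish}
For $X\subset[n]$, let
$E_k(X)=\sum_{B\subset X,\,|B|=k}x_By_{X\setminus B}^{m-1}$.

\begin{prop}
\begin{enumerate}
\item $K$ contains $r(j,S,k,b)$ whenever $1\le j<m$ and $b\ge1$.
\item $K^-$ contains $z_SE_k([n]\setminus S)$ for all $S$ and $k$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $L$ be either of the two modules, and let $1\le j<m$. By symmetry we
may assume that $[n]\setminus S=[a]$. Put $B'=[a-k]$ and
$B=[a]\setminus B'$. Let $\lambda$ equal $j-m$ on $B'$, $j$ on $B$ and
$0$ on $S$.

We claim that $v=y_{B'}^{m-j}x_B^jv_0$ involves only alcoves
$(\lambda,w)$ with this $\lambda$. Indeed, $s_i$ simply exchanges two
levels unless they are congruent and unequal. Apply $x_B$ a total of $j$
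times, and then $y_{B'}$ a total of $m-j$ times. Congruent unequal levels
first appear in the last application of $y_{B'}$. There each new level
$j-m$ moves from the first place to a place in $B'$, so it never meets a
level $j$.

Write $v=\sum v_\mu$ with $v_\mu\in L_\mu$, and let $\mathbf e$ be the
symmetriser of $S_a$. Call $\mu$ bad if $(\mu_c,\mu_{c+1})=(j,j-m)$ for
some $c$. If $\mu$ is bad, then $\mathbf ev_\mu=0$. For otherwise Lemma
\ref{fixed} gives an alcove in $\mathbf ev_\mu$ with $w(1)<\dots<w(a)$.
Since the $\delta_u$ decrease, this alcove has a break at $c$, and so is
not in the simplex.

Let $h\in\C[z]$ be symmetric in each of the three sets of variables
indexed by $B$, $B'$ and $S$. It acts on $v_\mu$ by a scalar, obtained by
substituting the positions of the entries $j$, $j-m$ and $0$ of $\mu$.
Suppose that this scalar vanishes whenever $v_\mu\ne0$ and $\mu$ is not
bad. Then $\mathbf ehv=0$. Passing to $\gr L$, we find that the
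$S_a$--symmetrisation of $x_B^jy_{B'}^{m-j}$ times the top degree part of
$h$ lies in the ideal. Take
$$h=\sum_{u\in B}(z_u-n)^b\,\phi_S(z_u+1)
\prod_{u'\in B\setminus\{u\}}\frac{z_u+1-z_{u'}}{z_u-z_{u'}}.$$
This is a polynomial, because it is symmetric in $B$ with at most simple
poles along the diagonals. Its top degree part is
$\sum_{u\in B}z_u^b\phi_S(z_u)$. If $\mu$ is not bad, each entry $j$ is
last or is followed by $j$ or $0$. So every term vanishes when $b\ge1$,
which proves (1).

For $\Sigma_{1/2}$, we have $v_\mu=0$ if $\mu_n=j$ or $\mu_1=j-m$. So we
may also take $b=0$, and we may use the mirror image
$$\sum_{u\in B'}\phi_S(z_u-1)
\prod_{u'\in B'\setminus\{u\}}\frac{z_u-1-z_{u'}}{z_u-z_{u'}}.$$
The two top degree parts add up to $\sum_{u=1}^n\phi_S(z_u)$, which is
congruent to $n\phi_S(0)=\pm nz_S$ modulo $I$. Taking $j=1$ gives (2).
\end{proof}

\subsection{}\label{presentation}
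\begin{cor}
The ideal $K$ is generated by $I$ and the $r(j,S,k,1)$ with $1\le j<m$.
Moreover, $K_\lambda=\fa(\Gamma_\lambda)$ for every $\lambda$.
\end{cor}
\begin{proof}
Let $J\subset K$ be the ideal with these generators. By Proposition
\ref{upper} and Lemma \ref{count},
$$\dim A/J\le\sum_\lambda\dim\ST(\Gamma_\lambda)
=n!\,\vol\,\Sigma_{m-1/2}=\dim A/K.$$
So $J=K$, and equality holds for each $\lambda$.
\end{proof}

\subsection{}\label{large}
For $P\subset[n]$, let $J_P$ be the ideal spanned by the monomials whose
$u$th factor, for each $u$, either lies in $(x_u^2,z_u,y_u^m)$ or equals
$x_u$ with $u\in P$. Define $J'_P$ in the same way with $y_u^{m+1}$ in
place of $y_u^m$.

\begin{lem}
\begin{enumerate}
\item The image of $J_P$ in $R_n$ has dimension at least $|P|(mn)^{n-1}$.
\item For $n\ge4$, the image of $J'_P$ in $R_n$ has dimension at least
$$|P|(n-1)(n-2)(n-3)(m(n-3))^{n-4}.$$
\end{enumerate}
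\end{lem}
\begin{proof}
Let $N(\lambda)=\prod|S(i)|$, the product being over all vertices except
the lowest. Suppose that the elements of $U$ all have the same level.
Deleting $0$ first, and then the other vertices from the top down, shows
that $\Delta_\lambda(U)$ is chordal and that
$\dim\ST(\Delta_\lambda(U))=|U|N(\lambda)$.

By insertion, as in Lemma \ref{count}, $N(\lambda)$ counts the cyclic
orderings of the heights with no drop greater than $m$. It is invariant
under translation by $(1,\dots,1)$. So the sum of $N(\lambda)$ over all
$\lambda$ with $\lambda_u=l$ does not depend on $u$ or $l$. Therefore $n$
times this sum counts the alcoves on which $|\tau_n|<\frac12$ and no
cyclic drop exceeds $m$. That region has volume $(mn)^{n-1}/(n-1)!$, so
\begin{equation}\label{cyclic}
\sum_{\lambda:\ \lambda_u=l}N(\lambda)=(mn)^{n-1}.
\end{equation}

Now let $U=\{u\in P\mid\lambda_u=1\}$ and
$\pi=z_{\mi(\lambda)\setminus U}$. Then $\pi\bx^\lambda\in J_P$. By
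Corollary \ref{presentation} and Lemma \ref{st}(2), the space
$(K+J_P)_\lambda/K_\lambda$ contains
$\pi\,\ST(\Gamma_\lambda)\cong\ST(\Delta_\lambda(U))$. Summing over
$\lambda$ and using \eqref{cyclic} proves (1).

For (2), let $V$ be the set of vertices of level $-m$. Then
$z_V\pi\bx^\lambda\in J'_P$, so it suffices to bound
$\sum_\lambda\dim z_V\ST(\Delta_\lambda(U))$ from below. Write $\nb(u)$
for the set of neighbours of $u$ in $\Delta_\lambda$, and
$\lambda\setminus u$ for $\lambda$ with its $u$th entry omitted. The
graph $\Delta_{\lambda\setminus u}(\nb(u))$ is $\Delta_\lambda$ with $u$
renamed $0$, so it is chordal. If $U'$ lies in a single level other than
$-m$, and $u\in U'$, we have maps
$$\ST(\Delta_\lambda(U'\setminus\{u\}))\xrightarrow{\ z_u\ }
\ST(\Delta_\lambda(U'))\xrightarrow{\ z_u\mapsto0\ }
\ST(\Delta_{\lambda\setminus u}(\nb(u))).$$
The first is injective by Lemma \ref{st}(2). The second is a well defined
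surjection, because setting $z_u=0$ in a tuple makes $\theta_u$ zero and
leaves a tuple for the last graph. The composite is zero. By induction on
$|U'|$,
\begin{equation}\label{move}
\dim z_V\ST(\Delta_\lambda(U'))\ge
\sum_{u\in U'}\dim z_V\ST(\Delta_{\lambda\setminus u}(\nb(u))).
\end{equation}

The set $\nb(u)$ contains every other vertex whose level is within $m-1$
of $\lambda_u$. By Lemma \ref{st}(2), we may therefore replace $\nb(u)$
in \eqref{move} by the set of all vertices of level $\lambda_u-1$.
Starting from $U$, use this to remove a vertex $u\in P$ of level $1$, and
then a vertex $u'$ of level $0$. Then use \eqref{move} itself to remove a
vertex $u''$ of level $-1$. Let $\lambda'$ be the weight which remains,
and let $U''$ be its set of vertices of level $-1$. Since
$V\subset\nb(u'')\setminus U''$, Lemma \ref{st}(2) shows that
$z_V\ST(\Delta_{\lambda'}(\nb(u'')))$ contains a copy of
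$\ST(\Delta_{\lambda'}(U''))$.

There are $|P|(n-1)(n-2)$ choices of $(u,u',u'')$. For each of them,
\eqref{cyclic} gives
$\sum_{\lambda'}|U''|N(\lambda')=(n-3)(m(n-3))^{n-4}$.
\end{proof}

\section{The cases $p=1$ and $p=m$}\label{extreme}

\subsection{}\label{seed}
We give a polynomial of bidegree $(a,b)$ in $(x,y)$ the \emph{size}
$(m-1)a+b$. A factor of colour $1$ has size congruent to $-1$ modulo $m$,
and those of size $m-1$ are $x_u$ and $y_u^{m-1}$. A factor of colour $0$
has size divisible by $m$, and those of size $m$ are $z_u$, $y_u^m$ and,
if $m=2$, $x_u^2$.

\begin{lem}
Suppose that $n=4$, or that $n=3$ and $m\ge3$. Then
\begin{enumerate}
\item $r(1,\emptyset,n-2,1)\notin I$;
\item $x_1\cdots x_{n-1}y_n^m\notin I_{G(m,m,n)}$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $k=n-2$ and $E_l=E_l(X)$, where $X=[n]$ in (1) and $X=[n-1]$ in (2).
Then
$$E_k\sum_{u\in X}z_u=\alpha+\beta,\qquad
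E_{k+1}\sum_{u\in X}y_u^m=\beta+\gamma,\qquad
E_{k-1}\sum_{u\in X}x_u^2=\alpha+\gamma',$$
the last equation being for $m=2$ only. Here $\alpha$, $\beta$, $\gamma$,
$\gamma'$ are the sums of the terms having a factor $x_u^2y_u$,
$x_uy_u^m$, $y_u^{2m-1}$, $x_u^3$ respectively. They have disjoint
supports. They are all nonzero, except that $\gamma=0$ in (2).

(1) The element in question is $\alpha$. It has colour $(1,\dots,1)$ and
size $n(m-1)+m$. If it lies in $I$, then comparing colours, sizes and
bidegrees, and averaging over $S_n$, shows that it is a linear
combination of the products displayed. But these are all killed by a
functional with $\alpha,\gamma\mapsto1$ and $\beta,\gamma'\mapsto-1$.

(2) Call the monomial $\psi$. Consider the products of an invariant orbit
sum of positive degree with a monomial, which have the colour and
bidegree of $\psi$, and average them over $S_{n-1}$. By comparing sizes,
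the invariants of colour $0$ give only multiples of
$$z_nE_k+\alpha+\beta,\qquad\psi+\beta,\qquad
x_n^2E_{k-1}+\alpha+\gamma'\quad(m=2).$$

Suppose that the invariant has colour $(j,\dots,j)$ with $j\ne0$. Then no
monomial of the product has a factor $1$. So its last factor has size
$m$, and its other factors are of the form $x_u$ or $y_u^{m-1}$. At least
one is $x_u$, because the degree in $x$ is $n-1$. This forces $j=1$. The
invariant is then some $E_l([n])$, and the monomial multiplying it is
$y_n$, or $x_n$ if $m=2$. The resulting products are
$$\psi+z_nE_k,\qquad z_nE_k+x_n^2E_{k-1}\quad(m=2).$$
All five elements are killed by a functional which sends $\psi$,
$z_nE_k$, $x_n^2E_{k-1}$, $\alpha$, $\beta$, $\gamma'$ to $1$, $-1$, $1$,
$2$, $-1$, $-3$ respectively.
\end{proof}

\subsection{}\label{theta}
For $X\subset[n]$, let $A^X$ be the polynomial ring in the $x_u,y_u$ with
$u\in X$. Let $K^X\subset A^X$ be the copy of $K$, and let
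$\mathrm{pr}:A^X\to A^X/K^X\cong R_{|X|}$ be the projection. Take new
variables $\rho$ and $\zeta$, and put
$$\ell_u=x_u-\rho y_u^{m-1},\qquad
\cN_X=\prod_{u\in X}(\ell_u,\zeta-z_u)\subset A^X[\rho^{\pm1},\zeta].$$
The ideal $(\ell_u,\zeta-z_u)$ contains
\begin{equation}\label{lifts}
x_u^2-\rho\zeta y_u^{m-2},\qquad z_u-\zeta,\qquad y_u^m-\rho^{-1}\zeta.
\end{equation}
For $F\in A^X[\rho^{\pm1},\zeta]$, let $F_+(\rho,\zeta)$ be the sum of the
terms with a positive power of $\rho$. Define
$$\Theta_X(F)=\sum_{u\in X}F_+(x_uy_u^{1-m},z_u).$$

\begin{lem}
$\Theta_X(\zeta\cN_X)\subset K^X$.
\end{lem}
\begin{proof}
The map $\Theta_X$ is $A^X$--linear, and $\zeta\cN_X$ is spanned over
$A^X$ by the elements
$$F=\rho^{k-|Y|}\zeta^b\phi_S(\zeta)\prod_{u\in Y}\ell_u,\qquad
X=S\sqcup Y,\quad k\in\Z,\quad b\ge1.$$
Here
$F_+=\pm\zeta^b\phi_S(\zeta)\sum_{a=1}^k(-1)^{a-1}\rho^aE_{k-a}(Y)$, which
is zero if $k\le0$. Now $E_l(Y)$ is $y_Y^{m-1}$ times the $l$th
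elementary symmetric function of the $x_uy_u^{1-m}$ with $u\in Y$. So for
$k\ge1$ the identity in the proof of Lemma \ref{relations}(1) gives
$\Theta_X(F)=\pm r(1,S,k,b)$, formed in $A^X$. Apply Proposition
\ref{vanish}(1).
\end{proof}

\subsection{Proof of Theorem \ref{mainthm} (1) for $p=1$}
Let $C\subset[n]$ have four elements. By Lemma \ref{seed}(1) and the
calculation just made, there is a functional $\Lambda$ on $A^C$ which
kills the ideal generated by the $G(m,1,4)$--invariants of positive
degree, is supported in one bidegree, and takes the value $1$ on
$\Theta_C(F_0)$, where $F_0=\rho^{-2}\zeta\prod_{u\in C}\ell_u$.

Give $\rho$ and $\zeta$ the bidegrees $(1,1-m)$ and $(1,1)$, so that
$\Theta_C$ preserves bidegree. Then $\rho$, $\ell_u$ and $\zeta-z_u$ have
sizes $0$, $m-1$ and $m$. It follows that $F_0$ spans the part of
$\zeta\cN_C$ in its bidegree. So for every $F\in\zeta\cN_C$, the number
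$\Lambda\Theta_C(F)$ is the coefficient of $\rho^{-2}\zeta x_C$ in $F$.

Let $X=[n]\setminus C$, and define
$$\Phi_C=\Lambda\otimes\mathrm{pr}:\ A=A^C\otimes A^X\longrightarrow R_{n-4}.$$
This map kills $I$, because a $W_1$--invariant is also invariant under
$G(m,1,4)\times G(m,1,n-4)$. We have
$\Theta_{[n]}=\Theta_C\otimes1+1\otimes\Theta_X$ and
$\cN_{[n]}=\cN_C\cN_X$. By Lemma \ref{theta}, the second summand sends
$\zeta\cN_{[n]}$ into $A^C\otimes K^X$. Hence, for $F\in\zeta\cN_{[n]}$,
\begin{equation}\label{residue}
\Phi_C\Theta_{[n]}(F)=\mathrm{pr}\big(\text{coefficient of
$\rho^{-2}\zeta x_C$ in $F$}\big),
\end{equation}
where the coefficient is taken in $A^X$.

Let $P=\{u\mid u>\max C\}$. Take a monomial of $J_P\subset A^X$ and write
it as $x_Uh$, where $U\subset P$ indexes its factors of the form $x_u$.
By \eqref{lifts}, there is $H\in\cN_{X\setminus U}$ which equals $h$ at
$\zeta=0$. Put
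$$F=\rho^{-2}\zeta H\prod_{u\in C\cup U}\ell_u\in\zeta\cN_{[n]}.$$
Then $\Theta_{[n]}(F)\in K$, and the coefficient of $\rho^{-2}\zeta$ in
$F$ is $x_Cx_Uh$. By \eqref{residue}, $\Phi_C$ sends $\Theta_{[n]}(F)$ to
$\mathrm{pr}(x_Uh)$, and $\Phi_{C'}$ kills it unless $C'\subset C\cup U$.
The last condition implies that $C'=C$ or $\max C'>\max C$.

So, on the elements just constructed, the map
$(\Phi_C)_C:K/I\to\bigoplus_CR_{n-4}$ is block triangular. By
\eqref{eps} and Lemma \ref{large}(1),
$$\epsilon(W)\ge\sum_C(n-\max C)\,(m(n-4))^{n-5}
=\binom n5(m(n-4))^{n-5}.$$
This is the required bound. \qed

\subsection{Proof of Theorem \ref{mainthm} (1) for $p=m$}\label{typeD}
We first show that $K^-$ contains every monomial whose $u$th factor lies
in $(x_u,y_u^m)$ for all $u$. Write such a monomial as $x_Uh$, as above.
It is the coefficient of $\rho^0$ in $h\prod_{u\in U}\ell_u$. By
\eqref{lifts} with $\zeta=0$, this product lies in the ideal
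$\prod_{u=1}^n(\ell_u,z_u)$ of $A[\rho^{\pm1}]$. The coefficients of the
generators $z_S\prod_{u\notin S}\ell_u$ of that ideal lie in $K^-$, by
Proposition \ref{vanish}(2). The assertion follows.

Let $C\subset[n]$ have three elements, let $i\notin C$, and put
$X=[n]\setminus(C\cup\{i\})$. By Lemma \ref{seed}(2), there is a
functional $\Lambda$ on $A^{C\cup\{i\}}$ which kills the ideal generated
by the $G(m,m,4)$--invariants of positive degree, takes the value $1$ on
$x_Cy_i^m$, and is supported in the colour and bidegree of this monomial.
Every other monomial of that colour and bidegree has a factor $1$ or
$y_u^{m-1}$.

The map $\Phi_{C,i}=\Lambda\otimes\mathrm{pr}:A\to R_{n-4}$ kills $I_W$.
For multiples of invariants of colour $0$, this follows as before. An
invariant of nonzero colour is an $A^X$--linear combination of
$G(m,m,4)$--invariants of positive degree, so its multiples are killed by
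$\Lambda\otimes1$.

Let $P=\{u\in X\mid u>\max C\}$, and let $h$ be a monomial of
$J'_P\subset A^X$. Then $x_Cy_i^mh$ lies in $K^-$, and $\Phi_{C,i}$ sends
it to $\mathrm{pr}(h)$. It has no factor $1$ or $y_u^{m-1}$, and it has
the factor $y_u^m$ only for $u=i$. So $\Phi_{C',i'}$ kills it unless
$i'=i$ and $C'\subset C\cup P$. Again the resulting map is block
triangular. The sum of $|P|$ over all pairs $(C,i)$ is
$\binom n4(n-4)$. By \eqref{eps} and Lemma \ref{large}(2),
$$\epsilon(W)\ge\binom n4(n-4)(n-5)(n-6)(n-7)(m(n-7))^{n-8}
=1680\binom n8(m(n-7))^{n-8}.$$
This completes the proof of part (1). \qed

\section{Appendix: the groups with $\epsilon(W)=0$}

\subsection{}
We prove Theorem \ref{mainthm}(4). If $1<p<m$, then $\epsilon(W)>0$ by
part (1).

Let $p=m$. The equality $\epsilon(W)=0$ is known for the dihedral groups
$G(m,m,2)$ \cite[Section 7]{Ha1} and for $G(2,2,3)\cong S_4$ \cite{Ha2}.
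In the remaining cases we show that $x_1\cdots x_{n-1}y_n^m$, which lies
in $K^-$ by Section \ref{typeD}, does not lie in $I_W$. For $n\le4$ this
is Lemma \ref{seed}(2). For $n\ge5$, its image under $\Phi_{C,n}$ is
$\mathrm{pr}(x_X)$. This is nonzero by Corollary \ref{presentation},
since $\Gamma_{(1,\dots,1)}$ is complete.

\subsection{}
Let $p=1$. Part (1) gives $\epsilon(W)>0$ for $n\ge5$. Lemma
\ref{seed}(1) and Proposition \ref{vanish}(1) give it for $n=4$, and for
$n=3$ and $m\ge3$. If $n=2$ and $m\ge4$, then $K$ contains
$$r(2,\emptyset,1,1)=z_1x_1^2y_2^{m-2}+z_2x_2^2y_1^{m-2}.$$
Its degrees in $x$ and in $y$ are less than $m$, and in this range all
invariants are symmetric polynomials in $z_1,z_2$. Since
$z_1\notin(z_1+z_2,z_1z_2)$, it does not lie in $I$.

It remains to treat $G(2,1,2)$, $G(2,1,3)$ and $G(3,1,2)$. Put
$Y=[n]\setminus S$. Since $\sum_{u\in Y}z_u\phi_S(z_u)\in I$, we have
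modulo $I$
$$r(j,S,k,1)\equiv\begin{cases}
0&\text{if $k=|Y|$,}\\
y_Y\sum_{u=1}^nx_u^m\phi_S(z_u)\equiv0&\text{if $k=1$ and $j=m-1$,}\\
-x_Y\sum_{u=1}^ny_u^m\phi_S(z_u)\equiv0&\text{if $k=|Y|-1$ and $j=1$.}
\end{cases}$$
For the three groups, these cases cover all $1\le j<m$ and
$1\le k\le|Y|$. So $K=I$ by Corollary \ref{presentation}. \qed

\end{document}
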